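\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\cat}{\mathbf}
\newcommand{\inprod}[2]{\langle #1\,|\,#2 \rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the characterisation of the category of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short, self-contained proof that the axioms of Heunen and Kornell characterise the monoidal dagger categories of real and of complex Hilbert spaces.
  It rests on one construction, which completes an inner product space to an object of the category.
  It needs neither Sol\`er's Theorem nor limits of contractions, and it does not use the kernel axiom.
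\end{abstract}
\maketitle

Heunen and Kornell proved that six categorical axioms force a category to be equivalent to that of real or complex Hilbert spaces and bounded linear maps~\cite{heunenkornell}.
The difficulty is to extract the real numbers and metric completeness from axioms that mention neither.
Existing proofs do this either by appealing to a deep theorem about orthomodular spaces, or by first developing a theory of limits of contractions.
This article does it directly.
The axioms let us complete every inner product space over the scalars to an object, before we know what the scalars are.
Completing a space with the form $\min(s,t)$ produces suprema, and these identify the scalars.
Three further uses of the same construction show that the objects are Hilbert spaces, that every Hilbert space occurs, and that every bounded linear map occurs.

\section*{Axioms}

We recall the axioms of~\cite{heunenkornell} on a locally small category $\cat{C}$, writing composition as juxtaposition.
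\begin{enumerate}
  \item[(D)]
  There is a \emph{dagger}: a contravariant involutive functor $f \mapsto f^\dag$ that is the identity on objects.
  A morphism $f$ is a \emph{dagger monomorphism} when $f^\dag f = \id$, and is \emph{unitary} when also $f f^\dag = \id$.

  \item[(T)]
  There is a dagger monoidal structure $(\otimes,I)$, so that $(f \otimes g)^\dag = f^\dag \otimes g^\dag$ and the associators $\alpha$ and unitors $\lambda,\rho$ are unitary.
  The unit $I$ has exactly two subobjects.
  A morphism out of $H \otimes K$ is determined by its composites with the morphisms $h \otimes k$, where $h \colon I \to H$ and $k \colon I \to K$.

  \item[(B)]
  There is a zero object, and each pair of objects has a coproduct $H \oplus K$ whose injections $i,j$ are dagger monomorphisms with $j^\dag i = 0$.

  \item[(E)]
  Each parallel pair has a \emph{dagger equaliser}: an equaliser that is a dagger monomorphism.
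  We write $\ker(f)$ for a dagger equaliser of $f$ and $0$.

  \item[(K)]
  Each dagger monomorphism is of the form $\ker(f)$.

  \item[(C)]
  The category consisting of the objects of $\cat{C}$ and the dagger monomorphisms between them has directed colimits.
\end{enumerate}

These are standard properties of the categories $\cat{Hilb}_{\mathbb{R}}$ and $\cat{Hilb}_{\mathbb{C}}$ of Hilbert spaces and bounded linear maps.
The theorem of Heunen and Kornell is the converse: the functor $\cat{C}(I,-)$ is a monoidal dagger equivalence from $\cat{C}$ to one of these two categories.
We prove it as Theorems~\ref{thm:equivalence} and~\ref{thm:tensor}, assuming throughout only (D), (T), (B), (E), and (C).

\section*{Context}

The original proof builds on work of Vicary and Heunen on the field of scalars~\cite{vicary,heunen}.
It shows that the projections on an object $H$ form a complete ortholattice, identifies this with the lattice of closed subspaces of $\cat{C}(I,H)$, deduces that this space is orthomodular, and then invokes Sol\`er's Theorem~\cite{soler}.
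Lack and Tobin follow this route without a tensor product, which admits the quaternions~\cite{lacktobin}.
Paseka and Vetterlein give other axioms for the complex case~\cite{pasekavetterlein}.

The closest earlier work is that of Di Meglio and Heunen, who showed how to avoid Sol\`er's Theorem~\cite{dimeglio,dimeglioheunen:finite,dimeglioheunen:limits}.
They order the scalars, obtain suprema from directed colimits, and use DeMarr's characterisation of $\mathbb{R}$ among partially ordered fields~\cite{demarr}.
We adopt this strategy, together with the order of~\cite{dimeglio}.
Their route from axiom (C) passes through codilators, directed colimits of contractions, and $\ell^2$-limits to reach suprema, and through $\ell^2$-products and order sums to reach completeness.
It applies to far more general categories than ours.
For the present theorem, all of those constructions can be replaced by Proposition~\ref{prop:completion} and the short argument of Lemma~\ref{lem:suprema}, and this is the simplification offered here.
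The conclusion of Lemma~\ref{lem:suprema} is a special case of their monotone completeness theorem, and Proposition~\ref{prop:scalars} proves the variant of DeMarr's theorem that we need.

Several other ingredients are borrowed.
For a space spanned by an orthonormal set $X$, Proposition~\ref{prop:completion} gives the object $\ell^2 X$ of~\cite{heunenkornell,lacktobin}, and its part (ii) uses the kernel argument of~\cite{heunenkornell}.
The proof of Theorem~\ref{thm:tensor} also follows~\cite{heunenkornell}.
Parts (ii) and (iii) of Lemma~\ref{lem:field} are known~\cite{heunen,vicary}, although negatives are usually obtained from axiom (K) or a variant of it.
The form $\min(s,t)$ is the covariance of Brownian motion, the expression $pq/(p+q)$ is the parallel sum~\cite{andersonduffin}, and the proof of fullness adapts the classical dilation of a contraction~\cite{halmos}.

None of these works is needed to check the proofs.
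Besides the elementary category theory recalled in the next paragraph, we use only Zorn's lemma, the uniqueness of the Dedekind complete ordered field, and three textbook facts of analysis: a real or complex inner product space is dense in a Hilbert space; a proper closed subspace of a Hilbert space has nonzero orthogonal complement; and a linear map between Hilbert spaces with closed graph is bounded.

\section*{Scalars}

By (D) and (B), the objects $H \oplus K$ are biproducts.
Hence homsets are commutative monoids, composition and the dagger preserve sums, and morphisms between biproducts are matrices, on which the dagger acts as conjugate transpose.
In any monoidal category $\lambda_I = \rho_I$, and $\lambda_I (z \otimes w) \lambda_I^{-1} = zw = wz$ for all $z,w \colon I \to I$.
See~\cite[Chapters~1 and~2]{heunenvicary} for these facts.

\begin{notation}
  The elements of $\mathcal{I} = \cat{C}(I,I)$ are \emph{scalars}, and those of $\mathcal{H} = \cat{C}(I,H)$ are \emph{vectors} of $H$; likewise $\mathcal{K} = \cat{C}(I,K)$.
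  Scalars act on vectors by precomposition.
  We put $\inprod{h}{h'} = h^\dag h'$ and $h \boxtimes k = (h \otimes k)\lambda_I^{-1}$.
  The symbol $|h|^2$ abbreviates $\inprod{h}{h}$; no square root is implied.
\end{notation}

Since $\lambda_I$ is unitary and the dagger preserves $\otimes$,
\begin{equation}\label{eq:product}
  \inprod{h \boxtimes k}{h' \boxtimes k'} = \lambda_I (h^\dag h' \otimes k^\dag k') \lambda_I^{-1} = \inprod{h}{h'}\inprod{k}{k'}.
\end{equation}
Vectors \emph{separate} morphisms: if $f,g \colon H \to K$ agree on all vectors, then they agree on the vectors $\lambda_H(z \boxtimes h)$, so $f\lambda_H = g\lambda_H$ by (T), and $f = g$.

\begin{lemma}\label{lem:field}
  \textup{(i)} Every morphism has a negative.
  \textup{(ii)} The scalars form a field.
  \textup{(iii)} If $|h|^2 = 0$ then $h = 0$.
\end{lemma}
\begin{proof}
  (i) It suffices to treat $\id_H$.
  Note that a finite sum has a negative if and only if each of its terms does.
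  Let $m$ be a dagger equaliser of the morphisms $(1\ 1\ 0\ 0)$ and $(0\ 0\ 1\ 1)$ from $H^{\oplus 4}$ to $H$, and let $p = m m^\dag$ have entries $p_{kl}$.
  Write $i_1,\dots,i_4$ for the injections.
  For $a \in \{1,2\}$ and $b \in \{3,4\}$, the morphism $i_a + i_b$ factors through $m$, so
  \[
    p(i_a + i_b) = i_a + i_b.
  \]
  Given $k \neq l$, choose such a pair $\{a,b\}$ that contains $l$ but not $k$.
  Row $k$ then reads $p_{ka} + p_{kb} = 0$, so $p_{kl}$ has a negative.
  Because $p i_1$ factors through $m$, we have $p_{11} + p_{21} = p_{31} + p_{41}$, so $p_{11}$ has a negative too.
  Hence so does $p_{11} + p_{13} = \id_H$.

  (ii) A zero object has only one subobject, so $\id_I \neq 0$, and by (T) each monomorphism into $I$ is zero or invertible.
  If $z$ is a nonzero scalar, then $\ker(z)$ is not invertible and hence is zero.
  By (i) it follows that $z$ is monic, and hence invertible.

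  (iii) Let $k = \ker(h^\dag)$.
  If $h^\dag h = 0$, then $h = kg$ for some $g$, and $g = k^\dag h = (h^\dag k)^\dag = 0$.
\end{proof}

Part (i) explains why (K) can be omitted: a dagger monomorphism $m$ is a kernel of $\id - m m^\dag$.
Now let $P$ be the set of scalars $|h|^2$, where $h$ ranges over the vectors of all objects.

\begin{lemma}\label{lem:cone}
  The set $P$ contains $z^\dag z$ for each scalar $z$, and is closed under sums, products, and inverses of nonzero elements.
  If $p,q \in P$ and $p + q = 0$, then $p = q = 0$.
\end{lemma}
\begin{proof}
  Scalars are vectors of $I$.
  If $p = |h|^2$ and $q = |k|^2$, then $p + q = |\binom{h}{k}|^2$ and $pq = |h \boxtimes k|^2$, and $p^{-1} = |h p^{-1}|^2$ when $p \neq 0$.
  If $p + q = 0$, then the column $\binom{h}{k}$ vanishes by Lemma~\ref{lem:field}(iii).
\end{proof}

Thus the subfield $\mathcal{R} = \{z \in \mathcal{I} \mid z^\dag = z\}$, which contains $P$, is partially ordered by declaring $a \leq b$ when $b - a \in P$.
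For a dagger monomorphism $m$ and a vector $y$ of its codomain we have Bessel's inequality:
\begin{equation}\label{eq:bessel}
  |y|^2 - |m^\dag y|^2 = |y - m m^\dag y|^2 \geq 0.
\end{equation}

\section*{Completions}

An \emph{inner product space} is a vector space $V$ over $\mathcal{I}$ with a form that is linear in its second argument, satisfies $\inprod{v}{w}^\dag = \inprod{w}{v}$, and has $|v|^2 \in P \setminus \{0\}$ for all $v \neq 0$.
An \emph{isometry} is a linear map that preserves the form.
Each $\mathcal{H}$ is an inner product space.
Because vectors separate morphisms, a morphism is a dagger monomorphism exactly when it acts on vectors as an isometry.

The following proposition is our only use of axiom (C).

\begin{proposition}\label{prop:completion}
  For each inner product space $V$ there are an object $\widehat{V}$ and an isometry $\eta \colon V \to \cat{C}(I,\widehat{V})$ such that:
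  \begin{enumerate}
    \item[(i)] for each isometry $U \colon V \to \cat{C}(I,K)$ there is a unique dagger monomorphism $u \colon \widehat{V} \to K$ with $u\,\eta(v) = U(v)$ for all $v \in V$;
    \item[(ii)] no nonzero vector of $\widehat{V}$ is orthogonal to $\eta(V)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  First let $V$ be finite-dimensional.
  The Gram--Schmidt process, without normalisation, gives an orthogonal basis $v_1,\dots,v_n$.
  As $d_a = |v_a|^2$ lies in $P$, there are vectors $h_a \colon I \to H_a$ with $|h_a|^2 = d_a$.
  Regard them as orthogonal vectors of $H = H_1 \oplus \dots \oplus H_n$.
  Let $m \colon \widehat{V} \to H$ be a dagger equaliser of $\id_H$ and $p = \sum_a h_a d_a^{-1} h_a^\dag$.
  Since $p h_a = h_a$, we have $h_a = m x_a$ with $x_a = m^\dag h_a$.
  Then
  \[
    \inprod{x_a}{x_b} = \inprod{v_a}{v_b}
    \qquad\text{and}\qquad
    \id_{\widehat{V}} = m^\dag p m = \sum_a x_a d_a^{-1} x_a^\dag,
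  \]
  so $\eta(v_a) = x_a$ defines a surjective isometry.
  Given $U$, the morphism $u = \sum_a U(v_a) d_a^{-1} x_a^\dag$ satisfies $u\eta = U$.
  Because $\eta$ is surjective, this equation determines $u$ and makes it a dagger monomorphism.

  Now let $V$ be arbitrary.
  By the first part, each inclusion $F \subseteq G$ of finite-dimensional subspaces induces a unique dagger monomorphism $\widehat{F} \to \widehat{G}$ compatible with $\eta_F$ and $\eta_G$.
  By uniqueness these form a directed diagram.
  Let $c_F \colon \widehat{F} \to \widehat{V}$ be its colimit as in (C), and put $\eta(v) = c_F\,\eta_F(v)$ for any $F$ containing $v$.
  By directedness, $\eta$ is a well-defined isometry.
  The restrictions of an isometry $U$ induce a cocone of dagger monomorphisms $u_F \colon \widehat{F} \to K$, and a dagger monomorphism $u$ satisfies $u\eta = U$ if and only if $u c_F = u_F$ for all $F$.
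  This proves (i).

  For (ii), let $x$ be orthogonal to $\eta(V)$, and let $k = \ker(x^\dag)$.
  Then $\eta = k k^\dag \eta$, so $k^\dag \eta$ is an isometry, and (i) gives a dagger monomorphism $u$ with $u\eta = k^\dag \eta$.
  Now $ku\eta = \eta$, so $ku = \id$ by uniqueness, and $x^\dag = x^\dag k u = 0$.
\end{proof}

\begin{corollary}\label{cor:isometries}
  For objects $H$ and $K$, each isometry $U \colon \mathcal{H} \to \mathcal{K}$ is postcomposition with a morphism $H \to K$.
\end{corollary}
\begin{proof}
  Apply Proposition~\ref{prop:completion}(i) to the identity on $\mathcal{H}$ and to $U$.
  This gives dagger monomorphisms $e \colon \widehat{\mathcal{H}} \to H$ and $u \colon \widehat{\mathcal{H}} \to K$ with $e\,\eta(h) = h$ and $u\,\eta(h) = U(h)$.
  Then $u e^\dag h = u e^\dag e\,\eta(h) = U(h)$.
\end{proof}

\section*{Suprema}

The next lemma is the heart of the proof.
Each upper bound $b$ of a chain will give a vector $x$ with $|x|^2 \leq b$, and this vector will turn out not to depend on $b$.

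\begin{lemma}\label{lem:suprema}
  In the partially ordered set $P$, each chain $T$ with an upper bound has a least upper bound.
\end{lemma}
\begin{proof}
  As $0$ is the least element of $P$, we may assume that $T$ is nonempty and $0 \notin T$.
  For any chain $S \subseteq P \setminus \{0\}$, let $V_S$ be the vector space with basis $(e_s)_{s \in S}$ and the form given by
  \[
    \inprod{e_s}{e_t} = \min(s,t).
  \]
  If $s_1 < \dots < s_n$, then the vectors $e_{s_1},\, e_{s_2} - e_{s_1},\, \dots,\, e_{s_n} - e_{s_{n-1}}$ are orthogonal and have the same span as $e_{s_1},\dots,e_{s_n}$.
  Their squared lengths $s_1,\, s_2 - s_1,\, \dots,\, s_n - s_{n-1}$ lie in $P \setminus \{0\}$.
  So $V_S$ is an inner product space by Lemma~\ref{lem:cone}.
  Write $\eta_S$ for its isometry from Proposition~\ref{prop:completion}.

  Let $b$ be an upper bound of $T$, and consider the chain $S = T \cup \{b\}$.
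  Proposition~\ref{prop:completion}(i) gives a dagger monomorphism $m \colon \widehat{V_T} \to \widehat{V_S}$ with $m\,\eta_T(e_t) = \eta_S(e_t)$ for $t \in T$.
  Using~\eqref{eq:bessel}, the vector $x = m^\dag \eta_S(e_b)$ of $\widehat{V_T}$ satisfies
  \[
    |x|^2 \leq b
    \qquad\text{and}\qquad
    \inprod{\eta_T(e_t)}{x} = \inprod{e_t}{e_b} = t \quad\text{for all } t \in T.
  \]
  By Proposition~\ref{prop:completion}(ii), the equations on the right determine $x$.
  Hence every upper bound $b$ yields the same $x$, and $|x|^2$ lies below every upper bound.
  It is itself an upper bound, because $|x|^2 - t = |x - \eta_T(e_t)|^2 \geq 0$ for all $t \in T$.
\end{proof}

\begin{proposition}\label{prop:scalars}
  As a field with involution, $\mathcal{I}$ is isomorphic to $\mathbb{R}$ with the identity or to $\mathbb{C}$ with conjugation, in such a way that $P$ corresponds to $[0,\infty)$.
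\end{proposition}
\begin{proof}
  We first show that any $a,b \in P$ are comparable.
  By Lemma~\ref{lem:suprema}, the set of their common lower bounds in $P$ contains a supremum of each of its chains, so by Zorn's lemma it has a maximal element $c$.
  Suppose that $p = a - c$ and $q = b - c$ are both nonzero.
  Then
  \[
    r = \frac{pq}{p+q}, \qquad p - r = \frac{p^2}{p+q}, \qquad q - r = \frac{q^2}{p+q}
  \]
  all lie in $P \setminus \{0\}$, so $c + r$ is a strictly larger common lower bound.
  This contradiction shows that $c = a$ or $c = b$.

  Lemma~\ref{lem:cone} gives $2 \neq 0$, so each $z \in \mathcal{R}$ is a difference $(\frac{z+1}{2})^2 - (\frac{z-1}{2})^2$ of elements of $P$, and hence is comparable with $0$.
  Thus $\mathcal{R}$ is a totally ordered field.
  Each nonempty subset that is bounded above has a supremum: translate it to contain $0$, discard its negative elements, and apply Lemma~\ref{lem:suprema}.
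  Therefore $\mathcal{R} \cong \mathbb{R}$ as ordered fields.

  If $\mathcal{I} \neq \mathcal{R}$, choose a scalar $z$ with $w = z - z^\dag \neq 0$.
  Then $w^\dag = -w$, and $w^\dag w$ is a positive real number, so $\mathrm{i} = w / \sqrt{w^\dag w}$ satisfies $\mathrm{i}^\dag = -\mathrm{i}$ and $\mathrm{i}^2 = -1$.
  Each scalar $y$ equals $\frac{y + y^\dag}{2} + \mathrm{i}\,\frac{y - y^\dag}{2\mathrm{i}}$, where both fractions lie in $\mathcal{R}$.
  So $\mathcal{I} \cong \mathbb{C}$, and the dagger is conjugation.
\end{proof}

\section*{Equivalence}

Our inner product spaces are therefore real or complex inner product spaces in the ordinary sense.
Write $\cat{Hilb}$ for the category of Hilbert spaces over $\mathcal{I}$.

\begin{proposition}\label{prop:functor}
  Each $\mathcal{H}$ is a Hilbert space, and $\cat{C}(I,-)$ is a functor $\cat{C} \to \cat{Hilb}$ that preserves the dagger.
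\end{proposition}
\begin{proof}
  Let $W$ be a Hilbert space containing $\mathcal{H}$ as a dense subspace.
  By Corollary~\ref{cor:isometries}, the restriction of $\eta \colon W \to \cat{C}(I,\widehat{W})$ to $\mathcal{H}$ is postcomposition with some $u \colon H \to \widehat{W}$.
  For $w \in W$ and all $h \in \mathcal{H}$,
  \[
    \inprod{h}{u^\dag \eta(w)} = \inprod{\eta(h)}{\eta(w)} = \inprod{h}{w}.
  \]
  By density $w = u^\dag \eta(w) \in \mathcal{H}$.
  Thus $\mathcal{H} = W$.

  For a morphism $f$, the linear map $h \mapsto fh$ has the everywhere defined adjoint $k \mapsto f^\dag k$.
  Hence its graph is closed, and it is bounded.
\end{proof}

\begin{theorem}\label{thm:equivalence}
  The functor $\cat{C}(I,-) \colon \cat{C} \to \cat{Hilb}$ is full and faithful, and each Hilbert space is unitarily isomorphic to one of its values.
  Thus it is a dagger equivalence from $\cat{C}$ to $\cat{Hilb}_{\mathbb{R}}$ or $\cat{Hilb}_{\mathbb{C}}$.
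\end{theorem}
\begin{proof}
  It is faithful because vectors separate morphisms.
  If $W$ is a Hilbert space, then the isometry $\eta \colon W \to \cat{C}(I,\widehat{W})$ has closed range, so it is unitary by Proposition~\ref{prop:completion}(ii).

  For fullness, let $A \colon \mathcal{H} \to \mathcal{K}$ be bounded and linear.
  The functor preserves sums, and $A$ is the sum of $n$ copies of $A/n$, so we may assume that $\|A\| < 1$.
  Let $V$ be the vector space $\mathcal{H}$ with the new inner product $\inprod{h}{h'} - \inprod{Ah}{Ah'}$.
  Then
  \[
    \mathcal{H} \to \cat{C}(I, K \oplus \widehat{V}),
    \qquad
    h \mapsto \begin{pmatrix} Ah \\ \eta(h) \end{pmatrix}
  \]
  is an isometry for the original inner product of $\mathcal{H}$.
  By Corollary~\ref{cor:isometries} it is postcomposition with a morphism $H \to K \oplus \widehat{V}$.
  The first component $f \colon H \to K$ of this morphism satisfies $\cat{C}(I,f) = A$.
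\end{proof}

\section*{Tensor products}

It remains to compare the monoidal structure of $\cat{C}$ with the tensor product of Hilbert spaces.
The units already agree, since $\cat{C}(I,I) = \mathcal{I}$.

\begin{theorem}\label{thm:tensor}
  The assignments $h \otimes k \mapsto h \boxtimes k$ extend to unitaries $\mathcal{H} \otimes \mathcal{K} \to \cat{C}(I, H \otimes K)$ that make $\cat{C}(I,-) \colon \cat{C} \to \cat{Hilb}$ a monoidal dagger equivalence.
\end{theorem}
\begin{proof}
  By (T) applied to $x^\dag$, a vector $x$ of $H \otimes K$ is determined by its inner products with the vectors $h \boxtimes k$.
  As the right-hand side of~\eqref{eq:product} is bilinear in $h'$ and $k'$, it follows that $\boxtimes$ is bilinear.
  By~\eqref{eq:product} again, it induces an isometry $\mathcal{H} \otimes \mathcal{K} \to \cat{C}(I, H \otimes K)$.
  The range is closed and has zero orthogonal complement, so this isometry is unitary.

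  By linearity and continuity, it suffices to check naturality and the three coherence conditions on elementary tensors, where they read
  \begin{align*}
    (f \otimes g)(h \boxtimes k) &= fh \boxtimes gk,
    & \lambda_H (z \boxtimes h) &= hz, \\
    \alpha_{H,K,L} ((h \boxtimes k) \boxtimes l) &= h \boxtimes (k \boxtimes l),
    & \rho_H (h \boxtimes z) &= hz.
  \end{align*}
  These hold in any monoidal category, by functoriality of $\otimes$, naturality of $\alpha$, $\lambda$, and $\rho$, the triangle identity, and $\lambda_I = \rho_I$.
\end{proof}

If $\cat{C}$ has a braiding $\sigma$, then naturality and $\sigma_{I,I} = \id$ give $\sigma_{H,K}(h \boxtimes k) = k \boxtimes h$, so the equivalence also carries $\sigma$ to the usual symmetry of $\cat{Hilb}$.

\end{document}
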